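\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{{\alpha^{\prime}}}
\def\ZZ{\mathbb{Z}}
\def\cR{{\mathcal R}}
\def\half{{\textstyle\frac12}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\vspace*{1.6cm}

\begin{center}
{\Large\bf Non-local GUT breaking\\[.2cm] with three families of open strings}
\\[2cm]
{\bf Abstract}\end{center}
\noindent
We construct a supersymmetric, tadpole-free type IIA orientifold in which $SU(5)$ is
broken {\it non-locally} to the Standard Model gauge group. The background is a
$Z_{2}\times Z_{2}^{\prime}$ orbifold of a non-factorizable torus, all the GUT-breaking
elements act freely, and all the D6-branes are rigid. The complete massless spectrum
charged under the Standard Model consists of three families, one pair of Higgs doublets
without colour triplet partners, and five full pairs ${\bf 5}+{\bf\bar 5}$. There are no
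adjoints, symmetric tensors or leptoquarks of the $X,Y$ type, so the one-loop differential
running is that of the MSSM. We compute the non-universal one-loop string thresholds in
closed form. They are finite, and the unification scale is fixed by the lengths of three
GUT-breaking translations, up to exponentially small winding corrections.
The vacuum is not yet realistic: it has five extra $U(1)$ factors and no perturbative
up-type Yukawa couplings, and at weak string coupling its unification scale is too high
by a factor of at least two.
\newpage

\section{Introduction}
A Wilson line on a multiply connected space breaks a Grand Unified Theory (GUT) without
breaking it in the neighbourhood of any point \cite{Wilson}. On an orbifold this happens
when all the GUT-breaking elements of the orbifold group act freely \cite{HT}. No local
operator can then distinguish the three Standard Model (SM) gauge couplings, and their
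differences should be calculable from the geometry alone.

Trapletti \cite{Trapletti} brought this idea to open strings. He listed suitable
$Z_{N}\times Z_{M}^{\prime}$ backgrounds and showed that the breaking is non-local when the
translations are {\it parallel} to the D-branes. He also suggested intersecting branes as a
source of chiral matter, but left tadpole cancellation and model building open. The
consistent example quoted there is the breaking $U(16)\to U(16-n)\times U(n)$ of
\cite{ADDS}. The five-dimensional $SU(5)\times SU(5)$ model of \cite{Trapletti} does give
the SM group. However, this construction leaves massless adjoint chiral multiplets
\cite{KTY}, so its differential running is not that of the Minimal Supersymmetric
Standard Model (MSSM).

The toroidal orbifolds with non-trivial fundamental group have since been classified
\cite{Fischer}. Three-family models with Wilson line breaking of $SU(5)$ are known for the
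heterotic string, on an orbifold \cite{Blaszczyk} and on smooth Calabi-Yau spaces
\cite{smooth}, and there are geometric constructions in F-theory \cite{Ftheory}.
Less is known for perturbative open strings. The supersymmetric three-family $SU(5)$
models of \cite{CPS} contain adjoints and ${\bf 15}$'s. Gepner orientifolds give
three-family $SU(5)$ spectra \cite{ADKS}, but on internal spaces of string size.
The type IIB models of \cite{BBGW} break $SU(5)$ by hypercharge flux, which splits the
couplings already at tree level \cite{Bflux}. Rigid D6-branes, which carry no adjoints,
were constructed in \cite{BCMS}. They were extended to orbifolds with shifts in \cite{BP}
(see also \cite{LP}) and to non-factorizable lattices in \cite{FZ}, with Pati-Salam
examples.

Here we give an exactly solvable open string vacuum with non-local breaking of $SU(5)$,
three families, doublet-triplet splitting and cancelled tadpoles. To our knowledge it is the
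first one. We use the model building rules of \cite{BCMS,BP}. Two further ideas are borrowed.
The GUT lives on a rigid, multiply connected three-cycle, with finite thresholds, as in the
M-theory analysis of \cite{FW}. The Higgs doublets come from the adjoint of a larger unitary
group and are split from the triplets by the Wilson line, as in the $SU(6)$ field theory of
\cite{AR}. What is new is the global solution and its string thresholds.

The paper is organized as follows.

In Section~2 we place one of the $Z_{2}\times Z_{2}^{\prime}$ actions of \cite{HT,Trapletti}
on a lattice for which the orientifold has three classes of O6-planes, all with negative
charge.

In Section~3 we give the D6-branes, verify supersymmetry and tadpole cancellation, and derive
all the massless open string states, vector-like ones included. The massless open string
gauge group is $SU(3)\times SU(2)\times U(1)_{Y}\times U(1)^{5}$, and the chiral multiplets are
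\begin{equation}\label{mainspec}
3\,({\bf 10}+{\bf\bar 5})\;+\;(H_{u}+H_{d})\;+\;5\,({\bf 5}+{\bf\bar 5})\;+\;13\,({\bf 1}).
\end{equation}

In Section~4 we compute the differences of the SM couplings at one string loop. The result,
Eqs.~(\ref{masses})--(\ref{scales}), has the form of the matching condition of minimal
$SU(5)$, with the two heavy masses replaced by explicit functions of the radii.

In Section~5 we compare the unification scale with the Planck scale, and list what the model
does not achieve.

\section{The freely-acting background}
\subsection{$Z_{2}\times Z_{2}^{\prime}$ orbifold}
We use dimensionless coordinates $(x_{1},y_{1},x_{2},y_{2};x_{3},y_{3})$. The metric is
$\sum_{k}|dz_{k}|^{2}$, with $z_{k}=L_{k}(x_{k}+i\,y_{k}\tan\varphi_{k})$ and
$0<\varphi_{k}<\pi/2$, and the untwisted $B$-field vanishes. The torus is
$T^{6}=\mathbb{R}^{6}/\Lambda$, where $\Lambda=\Lambda_{4}\oplus\Lambda_{2}$ and
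\begin{equation}\label{lattice}
\Lambda_{4}=\ZZ^{4}+\ZZ\,(\half,0,0,\half),\qquad
\Lambda_{2}=\ZZ\,(1,1)+\ZZ\,(1,-1).
\end{equation}
The unit cell of $\Lambda$ has coordinate volume one. The orbifold generators are
\begin{align}
g:\ &(x_{1},y_{1},x_{2},y_{2};x_{3},y_{3})\to(-x_{1},-y_{1},-x_{2},-y_{2};\,x_{3},y_{3}),
\nonumber\\
g^{\prime}:\ &(x_{1},y_{1},x_{2},y_{2};x_{3},y_{3})\to
(x_{1}+\half,\,y_{1}+\half,\,\half-x_{2},\,-\half-y_{2};\,-x_{3},-y_{3}).
\end{align}
Their linear parts lie in $SU(3)$ and preserve $\Lambda$. Their squares and their commutator
lie in $\Lambda$. We call $S$ the space group generated by $\Lambda$, $g$ and $g^{\prime}$.

All the vectors $\lambda\in\Lambda$ have integer $y_{1}$ and $x_{2}$ components. Hence
$\lambda g^{\prime}$ shifts $y_{1}$, and $\lambda gg^{\prime}$ shifts $x_{2}$, by half an odd
integer. Both act freely.

An element of $S$ acts on the third plane as $(x_{3},y_{3})\to\kappa\,(x_{3},y_{3})+(m,n)$, with
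$\kappa=\pm1$ and $(m,n)\in\Lambda_{2}$. This defines a character of $S$,
\begin{equation}\label{chi}
\chi=\kappa\,(-1)^{m}.
\end{equation}
We have just seen that an element with a fixed point has $\kappa=1$, and then it must also have
$m=n=0$. Therefore {\it every element with $\chi=-1$ acts freely}. We will use $\chi$ as the
GUT-breaking Wilson line.

The element $g$ fixes sixteen points of $T^{4}=\mathbb{R}^{4}/\Lambda_{4}$. Our branes meet only
the eight that lie in $\half\ZZ^{4}$. These are exchanged in pairs by $g^{\prime}$. We denote
the four pairs by $P_{\alpha\beta}$, where
\begin{equation}
\alpha=2(x_{1}+y_{2})\ {\rm mod}\ 2,\qquad \beta=2(y_{1}+x_{2})\ {\rm mod}\ 2 .
\end{equation}

\subsection{Orientifold planes}
We divide type IIA theory by $\Omega\cR$, where $\cR:z_{k}\to\bar z_{k}$ and the factor
$(-1)^{F_{L}}$ is understood. The map $\cR$ preserves $\Lambda$ and commutes with $g$ and
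$g^{\prime}$ on $T^{6}$. It fixes each of the points in the $P_{\alpha\beta}$.

We write the homology classes of $T^{6}$ as three-vectors, and denote by $[u_{1},u_{2},u_{3}]$
the wedge product of three vectors, one in each plane $(x_{k},y_{k})$. The intersection number is
\begin{equation}\label{inter}
[u_{1},u_{2},u_{3}]\cdot[v_{1},v_{2},v_{3}]=I_{1}I_{2}I_{3},\qquad I_{k}=\det(u_{k},v_{k}).
\end{equation}
With $\hat x=(1,0)$ and $\hat y=(0,1)$, the $\cR$-even classes that we need are
\begin{equation}
E_{0}=[\hat x,\hat x,\hat x],\quad E_{1}=-[\hat x,\hat y,\hat y],\quad
E_{2}=-[\hat y,\hat x,\hat y],\quad E_{3}=-[\hat y,\hat y,\hat x].
\end{equation}
They are all calibrated by ${\rm Re}\,(dz_{1}dz_{2}dz_{3})$.

An element $\lambda\cR h$, with $h\in\{1,g,g^{\prime},gg^{\prime}\}$, reflects three
coordinates. It has fixed points if and only if it does not shift the other three. This gives
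the following O6-planes on $T^{6}$:
\begin{equation}\label{oplanes}
\begin{array}{c|c|c|c}
 & \mbox{position} & \mbox{components} & \mbox{class of each}\\ \hline
\cR & y_{1},y_{2}\in\half\ZZ,\ \ y_{3}\in\ZZ & 2 & 2E_{0}\\
\cR g & x_{1},x_{2}\in\half\ZZ,\ \ y_{3}\in\ZZ & 2 & 2E_{3}\\
\cR g^{\prime} & y_{1},x_{2}\in\frac14+\half\ZZ,\ \ x_{3}\in\ZZ & 4 & E_{1}\\
\cR gg^{\prime} & \mbox{none} & 0 &
\end{array}
\end{equation}
In the first two rows the vector $(\half,0,0,\half)$ identifies the four positions in pairs, and
the periods along the plane are $1,1,2$. In the third row this vector is needed to undo the
shifts of $x_{1}$ and $y_{2}$. It is tangent to the plane, so the $(x_{1},y_{2})$ cell has area
$\half$, while $y_{3}$ has period $2$. In the last row the shift of $y_{1}$ cannot be undone.
The total class is
\begin{equation}\label{O}
[O]=4\,(E_{0}+E_{1}+E_{3}).
\end{equation}

It remains to fix the discrete torsion $\eta$ and the four crosscap signs, which obey
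$\eta_{\cR}\,\eta_{\cR g}\,\eta_{\cR g^{\prime}}\,\eta_{\cR gg^{\prime}}=\eta$ \cite{BCMS}.
We take
\begin{equation}\label{signs}
\eta=\eta_{\cR gg^{\prime}}=-1,\qquad \eta_{\cR}=\eta_{\cR g}=\eta_{\cR g^{\prime}}=+1 ,
\end{equation}
with no phases attached to translations. This is a consistent set of phases. Indeed our
orientifold group is a finite-index subgroup of the one of \cite{BCMS} for the rectangular
lattice $\half\ZZ^{6}$, and (\ref{signs}) is the restriction of the phases used there.
In \cite{BCMS} the negative crosscap sign produces O6-planes of positive charge. Here it belongs
to an element without fixed points, so all the planes in (\ref{oplanes}) are ordinary
O6$^{-}$-planes.

Let $e_{p}$ be the collapsed two-cycle at a fixed point $p$ of $g$, with $e_{p}\cdot e_{p}=-2$.
For the signs (\ref{signs}) the actions are \cite{BCMS,BP}
\begin{equation}\label{actione}
g^{\prime}:\ e_{p}\to-e_{g^{\prime}p},\qquad \Omega\cR:\ e_{p}\to-e_{\cR p}.
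\end{equation}
The second one is the Gimon-Polchinski projection \cite{GP}. Each $\lambda\cR h$ squares to a
translation, so the crosscaps carry no $g$-twisted charge. The sectors twisted by $g^{\prime}$
and $gg^{\prime}$ are massive and give no tadpole condition.

\section{A three-family D6-brane model}
\subsection{Rigid branes}
We wrap D6-branes on three planes, parametrized by $s=(s_{1},s_{2},s_{3})$:
\begin{align}
A:\ &(s_{1},s_{1},s_{2},-s_{2};\,s_{3},s_{3}),
& [A]&=[(1,1),(1,-1),(1,1)],\nonumber\\
F_{\alpha}:\ &({\textstyle\frac{\alpha}{2}},-s_{1},s_{2},0;\,\half,\half+2s_{3}),
& [F_{\alpha}]&=[(0,-1),(1,0),(0,2)],\label{planes}
\end{align}
with $\alpha=0,1$. Images under $\cR$ are denoted by a prime. The plane $A$ passes through
$P_{00}$ and $P_{11}$, and $F_{\alpha}$ passes through $P_{\alpha0}$ and $P_{\alpha1}$.

The stabilizers of the three planes in $S$ are copies of one group $H$. It is generated by the
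translations $T_{k}:s_{k}\to s_{k}+1$, a rotation $r$ and a screw motion $\sigma$:
\begin{equation}
r:\ s\to(-s_{1},-s_{2},s_{3}),\qquad \sigma:\ s\to(s_{1}+\half,\,\half-s_{2},\,-s_{3}).
\end{equation}
For $A$ we have $r=g$ and $\sigma=g^{\prime}$, so this is a purely parallel embedding in the
sense of \cite{Trapletti}. For $F_{\alpha}$, $r$ is $g$ followed by the translation
$(\alpha,0,0,0;0,0)$, and $\sigma$ is $g^{\prime}$ followed by $(-\half,-1,0,\half;1,1)$.

For $\eta=-1$ the Chan-Paton labels form an ordinary representation of $H$, and an elementary
brane is specified by a character $\psi$. The defining relations of $H$ are $r^{2}=1$,
$\sigma^{2}=T_{1}$, $(\sigma r)^{2}=T_{2}$, together with the action of $r$ and $\sigma$ on the
commuting $T_{k}$, which makes each $T_{k}$ conjugate to its inverse. The characters are
therefore labelled by the independent values
\begin{equation}
\big(\psi(r),\psi(\sigma),\psi(T_{3})\big)\in\{\pm1\}\times\{\pm1,\pm i\}\times\{\pm1\},
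\end{equation}
and $\psi(T_{1})=\psi(T_{2})=\psi(\sigma)^{2}$.

On $(T^{4}/g)\times T^{2}$, a brane on the plane $[u_{1},u_{2},u_{3}]$ wraps the fractional cycle
\begin{equation}\label{frac}
\half\Big(\Pi_{u_{1}u_{2}}+\sum_{p}\epsilon_{p}\,e_{p}\Big)\otimes u_{3}.
\end{equation}
Here $\Pi_{u_{1}u_{2}}$ is the bulk two-cycle, $p$ runs over its four fixed points, and
$\epsilon_{p}$ is the value of $\psi$ on the rotation about $p$. Thus $\epsilon=\psi(r)$ on the
pair of points containing $s=0$, and $\epsilon=\psi(r)\psi(\sigma)^{2}$ on the other pair.

The model has eight branes on $A$:
\begin{equation}\label{stacks}
\begin{array}{c|c|ccc|cc}
b & N_{b} & \psi(r) & \psi(\sigma) & \psi(T_{3}) & \epsilon(P_{00}) & \epsilon(P_{11})\\ \hline
a_{3} & 3 & + & -1 & - & + & +\\
a_{2} & 2 & + & 1 & + & + & +\\
c & 1 & - & 1 & + & - & -\\
d_{0} & 1 & + & i & + & + & -\\
d_{1} & 1 & - & i & - & - & +
\end{array}
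\end{equation}
On each $F_{\alpha}$ there are two single branes $f_{\alpha\pm}$, with
\begin{equation}\label{fillers}
\epsilon(P_{\alpha\alpha})=-1,\qquad \epsilon(P_{\alpha,1-\alpha})=\pm1,\qquad \psi(T_{3})=-1.
\end{equation}
The $\Omega\cR$ images of all these branes are included. We will see that the two values of
$\psi(\sigma)$ allowed by (\ref{fillers}) describe a brane and its image.

The first two rows of (\ref{stacks}) form the GUT stack $a$. The group $H$ acts on its
Chan-Paton labels as
\begin{equation}\label{wilson}
{\rm diag}\,(\chi,\chi,\chi,1,1).
\end{equation}
This breaks $U(5)$ to $U(3)\times U(2)$. It is the unit matrix for every element with a fixed
point, so the breaking is non-local.

\subsection{Supersymmetry and tadpole cancellation}
The planes $F_{\alpha}$ have class $2E_{2}$ and are always calibrated by
${\rm Re}\,(dz_{1}dz_{2}dz_{3})$. The plane $A$ makes angles
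$(\varphi_{1},-\varphi_{2},\varphi_{3})$ with the real axes. The configuration thus has
$\mathcal N=1$ supersymmetry \cite{BDL} if
\begin{equation}\label{susy}
\varphi_{2}=\varphi_{1}+\varphi_{3}.
\end{equation}
We impose this condition, which leaves $\varphi_{1},\varphi_{3}$ and the three $L_{k}$ free.

The RR tadpoles cancel if $\sum_{b}N_{b}(\Pi_{b}+\Pi_{b}^{\prime})=4\,\Pi_{O}$, where $\Pi_{b}$
and $\Pi_{O}$ are the cycles of the branes and of the O6-planes \cite{BBKL,BCMS}. The untwisted
part can be evaluated on $T^{6}$. Expanding (\ref{planes}) gives
$[A]+[A^{\prime}]=2(E_{0}+E_{1}-E_{2}+E_{3})$ and $[F_{\alpha}]+[F_{\alpha}^{\prime}]=4E_{2}$.
For eight branes of the first kind and four of the second,
\begin{equation}
16\,(E_{0}+E_{1}-E_{2}+E_{3})+16\,E_{2}=4\,[O],
\end{equation}
as required.

By (\ref{actione}) and (\ref{frac}), the twisted charge at $p$ of a brane and its image is
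proportional to $\epsilon_{p}\,(u_{3}-\cR u_{3})$. This equals $2\epsilon_{p}\hat y$ on $A$ and
$4\epsilon_{p}\hat y$ on $F_{\alpha}$. The totals are
\begin{align}
P_{00},\,P_{11}:&\quad 2\,(5-1+1-1)+4\,(-1-1)=0,\nonumber\\
P_{01},\,P_{10}:&\quad 4\,(1-1)=0,
\end{align}
and nothing is charged at the other eight fixed points. The NSNS tadpoles then cancel by
supersymmetry.

We check the $Z_{2}$ K-theory charges by the usual probe criterion \cite{Uranga,BCMS}. It requires
$\sum_{b}N_{b}\,\Pi_{b}\cdot\Pi$ to be even for every $\Omega\cR$-invariant probe brane $\Pi$
with symplectic gauge group. Intersection numbers depend only on real homology classes. For
these, (\ref{stacks}) gives $\Pi_{a_{3}}=\Pi_{a_{2}}\equiv\Pi_{a}$ and
$\Pi_{d_{0}}+\Pi_{d_{1}}=\Pi_{a}+\Pi_{c}$, so that
\begin{equation}
\sum_{b}N_{b}\Pi_{b}=6\,\Pi_{a}+2\,\Pi_{c}+\sum_{f}\Pi_{f}.
\end{equation}
The first two terms contribute an even number. Each class $\Pi_{f}$ is $\Omega\cR$-invariant by
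(\ref{actione}). Since $\cR$ reverses the orientation of the internal space,
$\Pi_{f}\cdot\Pi=-\Pi_{f}\cdot\Pi=0$. The criterion therefore holds for all invariant probes.

\subsection{Massless spectrum}
{\it Parallel branes.} Strings between two branes on the same plane are projected with the ratio
$\psi$ of their characters. The momentum conjugate to $s_{k}$ is $2\pi p_{k}$, with $p_{k}$
integer if $\psi(T_{k})=1$ and half-odd otherwise. Massless states need $\psi(T_{k})=1$ for all
$k$. They come from an $\mathcal N=4$ multiplet, made of a vector multiplet and three chiral
multiplets $\Phi_{k}$ that transform like $dz_{k}$. The vector survives if $\psi=1$, and
$\Phi_{k}$ survives if $\psi=\xi_{k}$, where
\begin{equation}
\xi_{1}=(-,1,+),\qquad \xi_{2}=(-,-1,+),\qquad \xi_{3}=(+,-1,+).
\end{equation}
No $\xi_{k}$ is trivial, so there are no adjoint chiral multiplets. In (\ref{stacks}) the only
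two stacks that agree on all the $T_{k}$ are $a_{2}$ and $c$, and their ratio is $\xi_{1}$. The
two orientations of these strings give the doublets $H_{u}$ and $H_{d}$. The colour triplets
$a_{3}c$ and all the $a_{3}a_{2}$ states are massive.

The planes $F_{0}$ and $F_{1}$ are disjoint on $T^{6}$, and $f_{\alpha+}$, $f_{\alpha-}$ differ
on $T_{1}$. Only the strings between a brane $f$ and its own image remain to be considered.
The $F_{\alpha}$ are parallel to the directions fixed by the linear part of $\cR gg^{\prime}$.
For such branes $\Omega\cR$ acts symplectically and adds no sign to the orbifold action
\cite{BCMS}, so the image character is $\psi^{\prime}(h)=\overline{\psi(\cR h\cR)}$.
On $F_{\alpha}$ we have $\cR:s\to(-s_{1},s_{2},-s_{3}-\half)$, which gives
\begin{equation}
\cR r\cR=r,\qquad \cR T_{3}\cR=T_{3}^{-1},\qquad \cR\sigma\cR=\sigma^{-1}T_{3}.
\end{equation}
For $\psi(T_{3})=-1$ we obtain $\psi^{\prime}=\xi_{3}\psi\neq\psi$, so each $f$ carries a $U(1)$.
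The $ff^{\prime}$ sector contains $\Phi_{3}$. This field describes motion along the
O6$^{-}$-plane of $\cR$, relative to which $f$ has four Neumann-Dirichlet directions. Like the
position of a type I D5-brane it is an antisymmetric tensor, and so it is absent for $U(1)$.

\medskip\noindent
{\it Intersecting branes.} Each transverse intersection on $T^{6}$ supports one massless chiral
multiplet \cite{BDL}. A free orbit of $Z_{2}\times Z_{2}^{\prime}$ leaves one multiplet.
For an orbit of two $g$-fixed points, (\ref{frac}) gives the local intersection number
$\frac12(\delta-\epsilon\tilde\epsilon)$ on $T^{4}/g$. Here $\epsilon,\tilde\epsilon$ are the
signs of the two branes, and $\delta=-{\rm sgn}(I_{1}I_{2})$ is the intersection sign of the two
planes in $\mathbb{C}^{2}$. Below we always have $\delta=1$, so the multiplet survives exactly
when $\epsilon\tilde\epsilon=-1$.

For $A$ and $A^{\prime}$ we have $(I_{1},I_{2},I_{3})=(-2,2,-2)$. The eight intersection points
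have $s_{3}=0$ and
\begin{equation}
(s_{1},s_{2})\in\{0,\half\}^{2}\qquad{\rm or}\qquad
(s_{1},s_{2})\in\{{\textstyle\frac14,\frac34}\}^{2}.
\end{equation}
The first four lie on $P_{00}$ and $P_{11}$. The last four form one free orbit, and are due to
the extra vector in $\Lambda_{4}$. By (\ref{actione}) an image brane has the opposite signs
$\epsilon$. For two stacks $b,\tilde b$ on $A$, the multiplicity of
$({\bf N}_{b},{\bf N}_{\tilde b})$ is therefore
\begin{equation}\label{mult}
1+\#\{\alpha:\ \epsilon_{b}(P_{\alpha\alpha})=\epsilon_{\tilde b}(P_{\alpha\alpha})\}.
\end{equation}
For $b=\tilde b$ these three multiplets are two-index tensors. The number of antisymmetric minus
symmetric tensors is the intersection number with the O6-planes on the orbifold \cite{BBKL}.
Since $[A]\cdot E_{0}=[A]\cdot E_{1}=[A]\cdot E_{3}=1$, it equals $\frac14[A]\cdot[O]=3$.
All three are antisymmetric. Together with the three $({\bf 3},{\bf 2})$ from (\ref{mult}), the
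GUT stack has exactly three ${\bf 10}$'s, with no ${\bf\overline{10}}$, ${\bf 15}$ or
${\bf\overline{15}}$.

For $A$ and $F_{\alpha}$ we have $(I_{1},I_{2},I_{3})=(-1,1,2)$, so the chirality is opposite.
The two intersection points have $s_{3}=\half$ on $A$ and lie on $P_{\alpha\alpha}$. By
(\ref{fillers}), a stack with $\epsilon_{b}(P_{\alpha\alpha})=+1$ gets one
${\bf\overline N}_{b}$ from each of $f_{\alpha\pm}$ and $f^{\prime}_{\alpha\pm}$. A stack with
$\epsilon_{b}(P_{\alpha\alpha})=-1$ gets none. This completes Table~\ref{spectrum} and
establishes (\ref{mainspec}).

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c}
sector & number & representation & other non-zero charges & $Z$\\ \hline
$aa^{\prime}$ & 3 & ${\bf 10}$ & & $2$\\
$af,\ af^{\prime}$ & 8 & ${\bf\bar 5}$ & $Q_{f}=\pm1$ & $-1$\\
$ac^{\prime}$ & 1 & ${\bf 5}$ & $Q_{c}=1$ & $6$\\
$ad_{\alpha}^{\prime}$ & $2+2$ & ${\bf 5}$ & $Q_{d_{\alpha}}=1$ & $-4$\\
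$a_{2}c$ & 1 & $H_{u}=({\bf 1},{\bf 2})_{1/2}$ & $Q_{c}=-1$ & $-4$\\
$ca_{2}$ & 1 & $H_{d}=({\bf 1},{\bf 2})_{-1/2}$ & $Q_{c}=1$ & $4$\\
$cd_{\alpha}^{\prime}$ & $2+2$ & ${\bf 1}$ & $Q_{c}=Q_{d_{\alpha}}=1$ & $0$\\
$d_{0}d_{1}^{\prime}$ & 1 & ${\bf 1}$ & $Q_{d_{0}}=Q_{d_{1}}=1$ & $-10$\\
$d_{\alpha}f_{\alpha\pm},\ d_{\alpha}f_{\alpha\pm}^{\prime}$ & 8 & ${\bf 1}$ &
$Q_{d_{\alpha}}=-1,\ Q_{f}=\pm1$ & $5$
\end{tabular}
\end{center}\vspace{-.4cm}
\caption{\small\it All the massless open string chiral multiplets. States that fill complete
multiplets are written in $SU(5)$ notation. $Q_{b}$ is the $U(1)$ charge of the stack $b$, and
$Z$ is defined in Eq.~(\ref{uones}).}\label{spectrum}
\end{table}

\medskip\noindent
{\it Abelian factors.} A combination $\sum_{b}q_{b}Q_{b}$ has no St\"uckelberg mass if
$\sum_{b}N_{b}q_{b}(\Pi_{b}-\Pi_{b}^{\prime})=0$ \cite{BCMS,BP}. The four $Q_{f}$ are
unconstrained. For the branes on $A$ the conditions are $\sum_{b}N_{b}q_{b}=0$ and
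$\sum_{b}N_{b}q_{b}\,\epsilon_{b}(P_{\alpha\alpha})=0$ for $\alpha=0,1$. Their solutions are
spanned by
\begin{equation}\label{uones}
Y=-{\textstyle\frac13}Q_{a_{3}}+\half Q_{a_{2}},\qquad
Z=Q_{a_{3}}+Q_{a_{2}}+5\,(Q_{c}-Q_{d_{0}}-Q_{d_{1}}).
\end{equation}
In particular the Georgi-Glashow hypercharge is massless.

The anomalies give an independent check of the table. The cubic $SU(3)$ anomaly is $3+5-8=0$.
The massless $Z$ must be anomaly free. The Higgs pair drops out, and the other states give
\begin{align}
SU(5)^{2}Z:&\quad 18-8+6-16=0,\nonumber\\
{\rm Tr}\,Z:&\quad 60-40+30-80-10+40=0,\\
{\rm Tr}\,Z^{3}:&\quad 240-40+1080-1280-1000+1000=0.\nonumber
\end{align}

\section{Gauge coupling unification}
Let $\mathcal Q_{i}$, $i=1,2,3$, be generators of $U(1)_{Y}$, $SU(2)$ and $SU(3)$, normalized by
${\rm Tr}_{\bf 5}\,\mathcal Q_{i}^{2}=\half$. The stacks $a_{3}$ and $a_{2}$ have the same bulk
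and twisted charges, so the three couplings $\alpha_{i}$ are equal at tree level. In a
supersymmetric open string vacuum the one-loop correction is \cite{BF}
\begin{equation}\label{oneloop}
\delta\alpha_{i}^{-1}=\frac{1}{4\pi}\int_{0}^{\infty}\frac{dt}{t}\,\mathcal B_{i}(t),\qquad
\mathcal B_{i}(t)=2\,{\rm Str}\Big[\mathcal Q_{i}^{2}\Big(\frac1{12}-J^{2}\Big)e^{-tM^{2}}\Big].
\end{equation}
Here $J$ is the helicity, the trace runs over all physical open string states, and an infrared
cutoff is understood. Per unit Dynkin index, a massless vector multiplet contributes $-3$ to
$\mathcal B_{i}$ and a massless chiral multiplet contributes $+1$. For intersecting branes on
orbifolds without shifts such amplitudes were computed in \cite{LS}. We only need the part of
(\ref{oneloop}) that depends on $i$.

\subsection{Intersecting branes}
The strings between $A$ and $A^{\prime}$ or $F_{\alpha}$ are attached to isolated intersection
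points. Their physical states form a direct sum over the orbits of these points. For each orbit
one keeps the states at a single point that are invariant under its stabilizer.

The orbifold elements in a stabilizer have $\chi=1$, so they act on the five GUT labels as the
unit matrix. If the stabilizer of an $AA^{\prime}$ point also contains orientation-reversing
elements, we use one of them to define the Chan-Paton basis on $A^{\prime}$ at that point. All
of them then act on the GUT labels by exchanging the two ends, up to an overall sign. Hence the
projections commute with $SU(5)$.

These sectors thus consist of complete $SU(5)$ multiplets {\it at every mass level}, and their
contribution to $\mathcal B_{i}(t)$ does not depend on $i$. The argument applies separately to
the annulus and to the M\"obius strip, so their different ultraviolet cutoffs play no role.

\subsection{Parallel branes}
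We are left with the strings that have both ends on $A$. They are mapped by $\Omega\cR$ to the
$A^{\prime}A^{\prime}$ strings, so they are subject only to the projector
$\frac14(1+\sigma+\sigma r+r)$.

The identity gives an $\mathcal N=4$ trace, which vanishes. Each of the other three elements
rotates two planes by $\pi$ and gives an $\mathcal N=2$ trace, in which the string oscillators
cancel \cite{BF}. The sixteen ground states contribute $-3+(1-1-1)=-4$. Including the factor
$\frac14$, each element contributes minus its trace over momenta, windings and Chan-Paton labels.

The elements $\sigma$, $\sigma r$ and $r$ have their axes along $s_{1}$, $s_{2}$ and $s_{3}$.
The shortest non-zero displacements that $H$ produces along these axes have lengths
\begin{equation}
\ell_{1}=\frac{L_{1}}{2\cos\varphi_{1}},\qquad \ell_{2}=\frac{L_{2}}{2\cos\varphi_{2}},\qquad
\ell_{3}=\frac{L_{3}}{\cos\varphi_{3}} .
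\end{equation}
They belong to the GUT-breaking elements $\sigma$, $\sigma r$ and $T_{3}$.

The windings are labelled by the lattice copies of $A$. In the normal coordinates
$\nu=(y_{1}-x_{1},\,y_{2}+x_{2},\,y_{3}-x_{3})$ these lie at
$(\nu_{1},\nu_{2})\in\ZZ^{2}+\ZZ(\half,\half)$ and $\nu_{3}\in2\ZZ$. The element with axis $k$
reverses $p_{j}$ and $\nu_{j}$ for $j\neq k$, so only states with $p_{j}=\nu_{j}=0$ enter its
trace. The remaining copies are reached by lattice translations inside the plane $k$, which
commute with that element. Their spacing is $\ell_{k}\sin2\varphi_{k}$ in all three cases.
The masses that enter are therefore
\begin{equation}
M^{2}_{k}(n,w)=\frac{\pi^{2}}{\ell_{k}^{2}}\,\big(n^{2}+\tau_{k}^{2}w^{2}\big),\qquad
\tau_{k}=\frac{\ell_{k}^{2}\sin2\varphi_{k}}{2\pi^{2}\al},\qquad n,w\in\ZZ,
\end{equation}
with $n=p_{k}$ for $k=1,2$ and $n=2p_{3}$ for $k=3$. Let $\Gamma_{k}^{+}$ and $\Gamma_{k}^{-}$
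be the sums of $e^{-tM_{k}^{2}(n,w)}$ over all $w$ and over even and odd $n$ respectively, and let
$\Delta_{k}=\Gamma_{k}^{+}-\Gamma_{k}^{-}$.

The two screw motions translate by half a period and act as $(-1)^{n}$, while $r$ does not
translate. For strings with relative character $\psi$, the contribution per unit Dynkin index is
\begin{equation}\label{beta}
\beta_{\psi}=\left\{\begin{array}{ll}
-\psi(\sigma)\Delta_{1}-\psi(\sigma r)\Delta_{2}-\psi(r)\Gamma_{3}^{+}\quad
&{\rm if}\ \ \psi(T_{1})=\psi(T_{3})=1,\\
-\psi(r)\Gamma_{3}^{-}&{\rm if}\ \ \psi(T_{1})=1,\ \psi(T_{3})=-1,\\
0&{\rm if}\ \ \psi(T_{1})=-1.
\end{array}\right.
\end{equation}
In the second line $p_{3}$ cannot vanish, which removes the two screw motions. In the third line
neither $p_{1}$ nor $p_{2}$ can vanish, which removes all three elements. The $ad_{\alpha}$
strings belong to the third line. With $C_{i}=(0,2,3)$ and $D_{i}=(\frac35,1,0)$, the other
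charged strings give
\begin{equation}
\begin{array}{c|c|c|c}
\mbox{strings} & \psi & \mbox{Dynkin index} & \beta_{\psi}\\ \hline
a_{3}a_{3},\ a_{2}a_{2} & 1 & C_{i} & -\Delta_{1}-\Delta_{2}-\Gamma_{3}^{+}\\
a_{3}a_{2},\ a_{2}a_{3} & \chi & 5-C_{i} & -\Gamma_{3}^{-}\\
a_{2}c,\ ca_{2} & \xi_{1} & D_{i} & -\Delta_{1}+\Delta_{2}+\Gamma_{3}^{+}\\
a_{3}c,\ ca_{3} & \chi\xi_{1} & 1-D_{i} & \Gamma_{3}^{-}
\end{array}
\end{equation}
Adding the four rows we find
\begin{equation}\label{Bi}
\mathcal B_{i}(t)=-C_{i}\,(\Delta_{1}+\Delta_{2}+\Delta_{3})
+D_{i}\,(-\Delta_{1}+\Delta_{2}+\Delta_{3})+\mbox{universal}.
\end{equation}
For $t\to\infty$ each $\Delta_{k}$ tends to one. The limit $D_{i}-3C_{i}$ differs from the MSSM
coefficients $(\frac{33}{5},1,-3)$ by the constant $6$, in agreement with Table~\ref{spectrum}.

\subsection{The unification scale}
Poisson resummation gives
$\sum_{n}(-1)^{n}e^{-tn^{2}}=\sqrt{\pi/t}\,\sum_{j\,{\rm odd}}e^{-\pi^{2}j^{2}/4t}$. Hence each
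$\Delta_{k}$ vanishes exponentially as $t\to0$, and the differential running stops at the
compactification scale. All the terms of the resummed series are positive, so we may integrate
term by term. For $m>0$,
\begin{equation}
\int_{0}^{\infty}\frac{dt}{t}\sum_{n\in\ZZ}(-1)^{n}e^{-t(n^{2}+m^{2})}
=\sum_{j\,{\rm odd}}\frac{2}{|j|}\,e^{-\pi|j|m}=2\ln\coth\frac{\pi m}{2}.
\end{equation}
We regulate the infrared by a factor $e^{-t\mu^{2}}$, set
$m^{2}=\tau_{k}^{2}w^{2}+(\mu\ell_{k}/\pi)^{2}$, and sum over $w$. The result is
\begin{equation}
\int_{0}^{\infty}\frac{dt}{t}\,e^{-t\mu^{2}}\Delta_{k}(t)=\ln\frac{M_{k}^{2}}{\mu^{2}}+O(\mu^{2}),
\end{equation}
where
\begin{equation}\label{masses}
M_{k}=\frac{2}{\ell_{k}}\prod_{w\geq1}\coth^{2}\frac{\pi w\tau_{k}}{2}
=\frac{2}{\ell_{k}\,\vartheta_{4}(i\tau_{k})^{2}},\qquad
\vartheta_{4}(i\tau)=\sum_{n\in\ZZ}(-1)^{n}e^{-\pi\tau n^{2}} .
\end{equation}
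The function $1-e^{-tM_{k}^{2}}$, which describes a single field theory threshold of mass $M_{k}$,
has the same integral as $\mu\to0$. So $M_{k}$ is the matching scale in the $\overline{DR}$
scheme. For $\mu$ well below the compactification scale, Eq.~(\ref{Bi}) gives
\begin{equation}\label{result}
\frac{1}{\alpha_{i}(\mu)}=\frac{1}{\alpha_{U}(\mu)}-\frac{3C_{i}}{2\pi}\ln\frac{M_{V}}{\mu}
+\frac{D_{i}}{2\pi}\ln\frac{M_{H}}{\mu},
\end{equation}
with
\begin{equation}\label{scales}
M_{V}=(M_{1}M_{2}M_{3})^{1/3},\qquad M_{H}=\frac{M_{2}M_{3}}{M_{1}} .
\end{equation}
The coupling $\alpha_{U}$ is common to the three factors. It contains the universal thresholds
and the running due to the complete multiplets.

Equations (\ref{masses})--(\ref{scales}) are exact in $\al$ at one loop. If $M_{1}^{2}=M_{2}M_{3}$
the three couplings meet at $M_{GUT}=M_{V}$. For $\tau_{k}\gg1$ this condition is
$\ell_{1}^{2}=\ell_{2}\ell_{3}$, and $M_{GUT}=2/\ell_{1}$. The string scale enters only through
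corrections of order $e^{-\pi\tau_{k}}$.

For general radii, (\ref{result}) has the form of the one-loop matching in minimal supersymmetric
$SU(5)$ \cite{HMY}. The colour triplet mass is replaced by $M_{H}$, and
$(M_{X}^{2}M_{\Sigma})^{1/3}$ is replaced by $M_{V}$. Fits with TeV-scale superpartners put the
first of these scales one or two orders of magnitude below the second \cite{MP}. Here
$M_{H}/M_{V}=(M_{V}/M_{1})^{2}$, and supersymmetry does not constrain the $\ell_{k}$. Such a ratio
is obtained when $\ell_{1}$ is three to ten times shorter than the geometric mean of the three
lengths.

As a check, take $\ell_{3}\gg\ell_{1},\ell_{2}$. At intermediate energies $\Delta_{3}\simeq0$ and
$\Delta_{1}\simeq\Delta_{2}\simeq1$, so the non-universal coefficients are $-2C_{i}=(0,-4,-6)$.
These are the known coefficients of the five-dimensional $SU(5)$ orbifold GUT \cite{HN}.

\section{Energy scales and open issues}
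We use the tree-level relations of \cite{Trapletti} for D6-branes, with $g_{s}$ the string
coupling before the rescaling made there:
\begin{equation}
M_{P}^{2}=\frac{4V}{(2\pi)^{6}\al^{4}g_{s}^{2}},\qquad
\alpha_{GUT}=\frac{(2\pi)^{3}\al^{3/2}g_{s}}{V_{A}} .
\end{equation}
The volume of the orbifold is $V=\frac14\prod_{k}L_{k}^{2}\tan\varphi_{k}$, and that of the GUT
cycle is $V_{A}=\ell_{1}\ell_{2}\ell_{3}$. Therefore
\begin{equation}
\al\,\alpha_{GUT}^{2}M_{P}^{2}=\frac{4V}{V_{A}^{2}}=2\prod_{k}\sin2\varphi_{k}\leq\frac{3\sqrt3}{4}.
\end{equation}
The inequality holds because, by (\ref{susy}), $2\varphi_{1}$, $2\varphi_{3}$ and
$\pi-2\varphi_{2}$ are the angles of a triangle. Since $M_{V}^{3}\geq8/V_{A}$, we obtain
\begin{equation}
M_{V}\geq\frac{1}{\pi\sqrt{\al}}\Big(\frac{\alpha_{GUT}}{g_{s}}\Big)^{1/3}
\gtrsim 4.7\times10^{16}\,{\rm GeV}\times(25\,\alpha_{GUT})^{4/3}\,g_{s}^{-1/3}.
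\end{equation}
For $\alpha_{GUT}=1/25$, $g_{s}=1$, $\varphi_{1}=\varphi_{3}=\pi/6$ and equal $\ell_{k}$, the
bound is saturated to high accuracy, since $\tau_{k}\simeq15$. The couplings then unify a factor
of nine below the string scale. This is still a factor $2.3$ above the MSSM value
$2\times10^{16}\,{\rm GeV}$, and closing the gap would need $g_{s}>1$, outside the range of our
computation.

The model has other shortcomings. The five pairs ${\bf 5}+{\bf\bar 5}$ do not affect the one-loop
differences of the couplings, but they raise $\alpha_{GUT}$. They must become heavy, and the five
extra $U(1)$'s must be broken. We have not shown that singlet expectation values or instantons
achieve this. The coupling ${\bf 10}\,{\bf 10}\,{\bf 5}$ is forbidden perturbatively by the
$U(1)$ in $U(5)$, as in other D-brane $SU(5)$ models, and would have to come from instantons
\cite{BCLRW}. The closed string moduli are not stabilized. These questions concern deformations
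of the vacuum constructed here, and they do not enter the derivation of (\ref{mainspec}) and
(\ref{result}).

\begin{thebibliography}{99}
\bibitem{Wilson} Y.~Hosotani, Phys.\ Lett.\ B {\bf 126} (1983) 309;
E.~Witten, Nucl.\ Phys.\ B {\bf 258} (1985) 75.
\bibitem{HT} A.~Hebecker, hep-ph/0309313; A.~Hebecker and M.~Trapletti, hep-th/0411131.
\bibitem{Trapletti} M.~Trapletti, ``Gauge unification, non-local breaking, open strings,''
hep-th/0507151.
\bibitem{ADDS} I.~Antoniadis, G.~D'Appollonio, E.~Dudas and A.~Sagnotti, hep-th/9907184.
\bibitem{KTY} K.~Kojima, K.~Takenaga and T.~Yamashita, arXiv:1103.1234;
T.~Yamashita, arXiv:1106.3229.
\bibitem{Fischer} M.~Fischer, M.~Ratz, J.~Torrado and P.~K.~S.~Vaudrevange, arXiv:1209.3906;
M.~Fischer, S.~Ramos-S\'anchez and P.~K.~S.~Vaudrevange, arXiv:1304.7742.
\bibitem{Blaszczyk} M.~Blaszczyk, S.~Groot Nibbelink, M.~Ratz, F.~Ruehle, M.~Trapletti and
P.~K.~S.~Vaudrevange, arXiv:0911.4905.
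\bibitem{smooth} V.~Bouchard and R.~Donagi, hep-th/0512149;
S.~Groot Nibbelink, O.~Loukas and F.~Ruehle, arXiv:1507.07559.
\bibitem{Ftheory} J.~Marsano, H.~Clemens, T.~Pantev, S.~Raby and H.-H.~Tseng, arXiv:1206.6132;
H.~Clemens and S.~Raby, arXiv:1908.01913.
\bibitem{CPS} M.~Cveti\v c, I.~Papadimitriou and G.~Shiu, hep-th/0212177.
\bibitem{ADKS} P.~Anastasopoulos, T.~P.~T.~Dijkstra, E.~Kiritsis and A.~N.~Schellekens,
hep-th/0605226.
\bibitem{BBGW} R.~Blumenhagen, V.~Braun, T.~W.~Grimm and T.~Weigand, arXiv:0811.2936.
\bibitem{Bflux} R.~Blumenhagen, arXiv:0812.0248.
\bibitem{BCMS} R.~Blumenhagen, M.~Cveti\v c, F.~Marchesano and G.~Shiu, hep-th/0502095.
\bibitem{BP} R.~Blumenhagen and E.~Plauschinn, hep-th/0604033.
\bibitem{LP} M.~Larosa and G.~Pradisi, hep-th/0305224.
\bibitem{FZ} S.~F\"orste and I.~Zavala, arXiv:0806.2328.
\bibitem{FW} T.~Friedmann and E.~Witten, hep-th/0211269.
\bibitem{AR} A.~Anandakrishnan and S.~Raby, arXiv:1205.1228.
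\bibitem{GP} E.~G.~Gimon and J.~Polchinski, hep-th/9601038.
\bibitem{BDL} M.~Berkooz, M.~R.~Douglas and R.~G.~Leigh, hep-th/9606139.
\bibitem{BBKL} R.~Blumenhagen, V.~Braun, B.~K\"ors and D.~L\"ust, hep-th/0206038.
\bibitem{Uranga} A.~M.~Uranga, hep-th/0011048.
\bibitem{BF} C.~Bachas and C.~Fabre, hep-th/9605028, in particular Eqs.~(2.12) and (5.3).
\bibitem{LS} D.~L\"ust and S.~Stieberger, hep-th/0302221;
R.~Blumenhagen and M.~Schmidt-Sommerfeld, arXiv:0711.0866.
\bibitem{HMY} J.~Hisano, H.~Murayama and T.~Yanagida, Phys.\ Rev.\ Lett.\ {\bf 69} (1992) 1014.
\bibitem{MP} H.~Murayama and A.~Pierce, hep-ph/0108104.
\bibitem{HN} L.~J.~Hall and Y.~Nomura, hep-ph/0103125; hep-ph/0111068.
\bibitem{BCLRW} R.~Blumenhagen, M.~Cveti\v c, D.~L\"ust, R.~Richter and T.~Weigand,
arXiv:0707.1871.
\end{thebibliography}

\end{document}
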